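\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\baire}{\mathbb{B}}
\newcommand{\ideal}{\mathcal{I}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\logic}{\textup{FO[Reg]}}
\newcommand{\tower}{\textsc{Tower}}
\newcommand{\autp}{\mathcal{P}}
\newcommand{\autd}{\mathcal{D}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\start}{\mathrm{start}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\st}{\mathrm{st}}
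\newcommand{\col}{\mathrm{col}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\After}{\mathrm{After}}
\newcommand{\Inf}{\mathrm{Inf}}

\title{Audits, Assumptions, and Automata:\\ B\"uchi's Theorem for Computable Explanations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A computable explanation of a statement about infinite traces is a program that produces the witnesses the statement promises.
For prenex HyperLTL sentences, explanations are Skolem functions, and their existence is known to be decidable.
Once quantifiers may occur inside assumptions, explanations become programs of arbitrarily high order, namely the realizers of Kleene and Vesley, and passing to prenex form changes the problem.

We show that the existence of computable explanations is decidable for the whole first-order logic of traces with $\omega$-regular atoms.
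In particular, it is decidable whether a sentence of B\"uchi's arithmetic S1S is realizable in the sense of Kleene and Vesley.
The reason is a constructive quantifier elimination: every formula has an $\omega$-regular set of certificates, each a single trace, such that explanations and certificates can be computed from each other.
It follows that continuous explanations can be made computable, that it suffices to be correct on computable traces, and that explanations of any order can be run by two-way finite transducers.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

\subparagraph*{Prologue.}
Ines looks after two backup servers.
Every night, one of them completes a backup, and an auditor asks her to name a server that will do so infinitely often.
There is such a server, but no log, however long, tells her which one it is.
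Then a vendor offers her a box.
The box is fed a calendar, night by night, in which one night may be flagged.
After a while it names a server, and the vendor promises that this server completes a backup on or after the flagged night, if there is one.
That sounds like much less than the auditor wants.
Should Ines buy the box?
\medskip

Hyperproperties~\cite{CS} relate several executions of a system, and the logic HyperLTL~\cite{CFKMRS} specifies them by quantifying over traces.
When quantifiers alternate, the reason why a system satisfies a specification is a function that answers universally quantified traces with existentially quantified ones.
Winter and Zimmermann~\cite{WZ} therefore proposed Turing-computable Skolem functions as explanations, and Skolem functions for the negated specification as counterexamples.
A true sentence need not have such functions.
Their main theorem says that one can decide whether it does, given a finite transition system.
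It continues a line of work on sentences of the form $\forall\exists$ that runs from Church's synthesis problem~\cite{BL} through delay games~\cite{HL,HKT,KZ} to the synthesis of computable functions~\cite{FW}.

All these results concern sentences in prenex form.
This is no restriction as long as one asks for truth, but it is one if one asks for explanations.
Ines wants an explanation of the sentence ``if for every calendar some server is a correct answer, then some server works infinitely often''.
We will see that it has a computable one, while the classically equivalent sentence obtained by pulling the quantifier out of the assumption has none (Example~\ref{ex:box}).
Sentences of this shape arise whenever the guarantee of one component is the assumption of another.
Similarly, the logic HyperCTL$^*$~\cite{CFKMRS} places quantifiers below temporal operators.
So the general question is the following.
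\begin{quote}
Given an \emph{arbitrary} first-order statement about traces of finite-state systems, can we decide whether it has a computable explanation?
\end{quote}

What such an explanation should be was settled long ago.
An explanation of $\exists\pi.\,\phi$ provides a trace and explains $\phi$ for it, one of $\phi\vee\psi$ picks a side and explains it, and one of $\phi\rightarrow\psi$ is a program that turns explanations of $\phi$ into explanations of $\psi$.
Kleene and Vesley~\cite{KV} made this precise under the name of \emph{realizability}, in order to interpret Brouwer's intuitionistic analysis.
Their notion is also the one that underlies computable analysis~\cite{vO08,Weihrauch}.

Implications are what makes the question hard.
An explanation of an implication receives a program, which it may call adaptively and any number of times.
Each further implication on the left raises the order of the programs involved, and adds a quantifier over infinite objects to the definition of correctness.
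It is not even apparent from the definition that the set of explainable sentences is arithmetical.

\subparagraph*{Our Contributions.}
We answer the question positively for \logic{}, the first-order logic whose variables range over infinite words and whose atoms are arbitrary $\omega$-regular relations.
It subsumes HyperLTL and HyperCTL$^*$ model-checking, also under fairness, as well as S1S, the monadic second-order logic of $(\nats,<)$.

B\"uchi's theorem~\cite{Buchi} says that every S1S formula is equivalent to the existence of one infinite word that is checked by an automaton, and hence that S1S is decidable.
We prove that this remains so when truth is replaced by realizability.
For every formula $\phi$ we construct an $\omega$-regular relation $S_\phi$ such that, given values $u$ of the free variables, every explanation of $\phi$ can be converted by a program into a word $w$ with $(u,w)\in S_\phi$, and vice versa (Theorem~\ref{thm:cert}).
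Thus, the whole hierarchy of higher-order explanations collapses to single traces.
This has the following consequences.
\begin{itemize}
\item The existence of computable explanations is decidable, and \tower-complete (Theorem~\ref{thm:main}).
In particular, the S1S sentences that are realizable in the sense of Kleene and Vesley form a decidable theory (Corollary~\ref{cor:s1s}).
The decidability result of~\cite{WZ} is the special case of prenex sentences over a finite transition system.

\item The answer does not depend on whether explanations have to be computable or only continuous.
Nor does it depend on whether they have to handle all inputs or only the computable ones (Theorem~\ref{thm:main}).

\item Explanations of every order can be run by deterministic two-way transducers (Theorem~\ref{thm:transducers}).
\end{itemize}
We also extend the elimination to explanations that may guess, provided that wrong guesses are eventually detected (Theorem~\ref{thm:guess}).

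The proof uses neither tree automata nor imperfect information.
Its core is an online procedure that reads an arbitrary winning strategy of a parity game, level by level, and writes a positional winning strategy.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prels}

\subsection{Languages and Automata}

Alphabets are finite and nonempty, and we regard them as subsets of $\nats=\set{0,1,2,\ldots}$.
A \emph{trace} is an infinite word $w=w(0)w(1)\cdots$ over some alphabet, and $w[0,n)$ is its prefix of length $n$.
We identify a tuple of words of equal length with the corresponding word over the product alphabet.

A \emph{tree} is a prefix-closed set of finite words, and a \emph{branch} of it is a trace all of whose prefixes belong to the tree.
A trace $w$ is an \emph{accumulation point} of a sequence of finite words if every prefix of $w$ is a prefix of infinitely many members of the sequence.
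By K\"onig's lemma, every sequence $(h_n)_n$ with $|h_n|=n$ over an alphabet has an accumulation point.

A (deterministic) \emph{parity automaton} $(Q,\Sigma,q_I,\delta,\Omega)$ has a finite set $Q$ of states, an initial state $q_I$, a transition function $\delta\colon Q\times\Sigma\to Q$, and a coloring $\Omega\colon Q\to\nats$.
Its run $q_0q_1\cdots$ on $w$ is given by $q_0=q_I$ and $q_{n+1}=\delta(q_n,w(n))$, and is accepting if $\limsup_n\Omega(q_n)$ is even.
Languages and relations accepted by parity automata are called \emph{$\omega$-regular}.

\begin{proposition}[B\"uchi, McNaughton; see~\cite{Thomas}]
\label{prop:closure}
The $\omega$-regular languages are closed under Boolean operations and projections, by constructions that take elementary time.
Emptiness of a parity automaton is decidable in polynomial time, and from a nonempty one we can compute an ultimately periodic word that it accepts.
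\end{proposition}

\subsection{Computable Functions}

Let $\baire=\nats^\omega$, and let $\pair{r}{s}\in\baire$ be the interleaving of $r,s\in\baire$.
We use Turing machines that read infinite sequences and write on a one-way output tape~\cite{Weihrauch}.
Such a machine computes a partial function on $\baire$, defined on the inputs for which the output is infinite.
Restrictions of these functions are called \emph{computable} as well.
Every computable function is continuous: each output letter is determined by a finite prefix of the input.

A sequence $r\in\baire$ can be used as a program by means of Kleene's \emph{application}~\cite{KV,vO08}.
Fix a computable bijection $\#$ from $\nats\times\nats^*$ to $\nats$.
For $s\in\baire$, put
\[
(r\cdot s)(j)=r(\#(j,s[0,k)))-1 \quad\text{for the least $k$ with } r(\#(j,s[0,k)))>0 .
\]
The sequence $r\cdot s$ is defined if there is such a $k$ for every $j$.
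For a finite word $h$, let $r\cdot h$ be the longest word of length at most $|h|$ whose letters are obtained by the same rule with $k\le|h|$.
This word is computable from $r$ and $h$, and it can only be extended when $h$ is extended.
If $r\cdot s$ is defined, then the words $r\cdot s[0,n)$ are prefixes of $r\cdot s$ of unbounded length.

The following facts are standard.
Application is computable, and the continuous partial functions are exactly the restrictions of the functions $s\mapsto r\cdot s$.
Furthermore, from a machine for a partial function $F(p,s)$ one obtains a machine for a \emph{total} function, written $p\mapsto\lambda s.F(p,s)$, such that
\[
(\lambda s.F(p,s))\cdot s=F(p,s)\quad\text{whenever $F(p,s)$ is defined.}
\]

A \emph{Turing ideal} is a nonempty set $\ideal\subseteq\baire$ that is closed under pairing and under all computable partial functions.
The largest one is $\baire$, and the smallest one consists of the computable sequences.

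Finally, a \emph{two-way transducer} is a deterministic finite automaton that moves back and forth on its input and may append letters to its output in each step.
We need the following result only for Theorem~\ref{thm:transducers}.

\begin{proposition}[\cite{FW}]
\label{prop:fw}
Let $R$ be an $\omega$-regular binary relation.
If some computable function maps every $x$ in the domain of $R$ to a $y$ with $(x,y)\in R$, then one can compute a two-way transducer that does so.
\end{proposition}

\subsection{First-order Logic over Traces}
\label{subsec:logic}

Every variable $\pi$ comes with an alphabet $A_\pi$ and ranges over $A_\pi^\omega$.
The formulas of \logic{} are
\[
\phi ::= R(\pi_1,\ldots,\pi_k)\mid\phi\wedge\phi\mid\phi\vee\phi\mid\phi\rightarrow\phi\mid\exists\pi.\,\phi\mid\forall\pi.\,\phi ,
\]
where $R$ is an $\omega$-regular relation, given by a parity automaton.
We write $\bot$ for the empty relation and $\neg\phi$ for $\phi\rightarrow\bot$.
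Each formula is considered together with a list of variables that contains its free ones and none of its bound ones.
An \emph{assignment} is a word $u\in U^\omega$, where $U$ is the product of the alphabets of the listed variables.
For a sentence we take the empty list, so that there is just one assignment.

\subparagraph*{HyperLTL.}
A HyperLTL sentence has the form $\phi=Q_0\pi_0\cdots Q_{k-1}\pi_{k-1}.\,\psi$, where $\psi$ is a temporal formula that defines an $\omega$-regular relation.
It is evaluated over a set $T$ of traces.
Let $T$ be $\omega$-regular, e.g., the set of traces, or of fair traces, of a finite transition system.
We obtain a sentence $\phi^T$ of \logic{} by treating $\psi$ as an atom and relativizing the quantifiers to $\forall\pi.\,(T(\pi)\rightarrow\cdots)$ and $\exists\pi.\,(T(\pi)\wedge\cdots)$.

\emph{Skolem functions} for $\phi$ over $T$ consist of one function per existential variable, which maps values from $T$ for the preceding universal variables to a value from $T$, such that all resulting assignments satisfy $\psi$.

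\subparagraph*{S1S.}
Formulas of S1S quantify over natural numbers and over sets of natural numbers, and have atoms such as $n<n'$ and $n\in X$.
We represent a set by its characteristic sequence and the number $n$ by $0^n10^\omega$, and relativize number quantifiers to words of this form.
All atoms are then $\omega$-regular.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Problem Statement}
\label{sec:problem}

\subsection{Explanations}

The following definition is that of Kleene and Vesley~\cite{KV}, adapted to our syntax.
Its parameter $\ideal$ is a Turing ideal, which specifies the inputs an explanation has to cope with.
For a sequence $r\in\ideal$ and an assignment $u\in\ideal$, we define $r\Vdash\phi[u]$, read ``$r$ \emph{explains} $\phi[u]$ over $\ideal$'', as follows.
\begin{itemize}
\item $r\Vdash R(\pi_1,\ldots,\pi_k)[u]$ if the traces that $u$ assigns to $\pi_1,\ldots,\pi_k$ are related by $R$.
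\item $\pair{s}{s'}\Vdash(\phi\wedge\psi)[u]$ if $s\Vdash\phi[u]$ and $s'\Vdash\psi[u]$.
\item $\pair{i}{s}\Vdash(\phi\vee\psi)[u]$ if either $i(0)=0$ and $s\Vdash\phi[u]$, or $i(0)\neq0$ and $s\Vdash\psi[u]$.
\item $r\Vdash(\phi\rightarrow\psi)[u]$ if for all $s\in\ideal$ with $s\Vdash\phi[u]$, the sequence $r\cdot s$ is defined and $r\cdot s\Vdash\psi[u]$.
\item $\pair{t}{s}\Vdash(\exists\pi.\,\phi)[u]$ if $t\in A_\pi^\omega$ and $s\Vdash\phi[u,t]$.
\item $r\Vdash(\forall\pi.\,\phi)[u]$ if for all $t\in A_\pi^\omega\cap\ideal$, the sequence $r\cdot t$ is defined and $r\cdot t\Vdash\phi[u,t]$.
\end{itemize}
If no ideal is mentioned, we mean $\ideal=\baire$.
A \emph{computable explanation} of a sentence is a computable sequence that explains it.
Our problem is to decide whether a given sentence has one.

For S1S, this is realizability in the sense of~\cite{KV}.
There, number quantifiers pass the number $n$ instead of the word $0^n10^\omega$.
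As each is computable from the other, an induction over formulas translates realizers in either sense into the other.

\begin{remark}
\label{rem:negative}
If $\phi$ contains neither $\vee$ nor $\exists$, then $\phi[u]$ has an explanation if and only if it is true.
To see this, define computable sequences by $e_R=0^\omega$, $e_{\phi\wedge\psi}=\pair{e_\phi}{e_\psi}$, and $e_{\phi\rightarrow\psi}=e_{\forall\pi.\psi}=\lambda s.e_\psi$.
A simultaneous induction shows that $e_\phi$ explains $\phi[u]$ if $\phi[u]$ is true, and that nothing explains it otherwise.
\end{remark}

In general, explanations are sensitive to the way a sentence is written.

\begin{example}
\label{ex:box}
Let $\pi$ range over $\set{a,b}^\omega$, recording which server works in each night, and let $\pi'$ range over calendars in $\set{0,1}^\omega$.
For $e\in\set{a,b}$, the atom $\Inf_e(\pi)$ says that $e$ occurs infinitely often in $\pi$.
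The atom $\After_e(\pi,\pi')$ says that if $\pi'$ has its first $1$ at position $n$, then $e$ occurs in $\pi$ at some position $n'\ge n$.
Put
\[
\phi_{\mathrm{audit}}=\Inf_a(\pi)\vee\Inf_b(\pi)
\qquad\text{and}\qquad
\phi_{\mathrm{box}}=\After_a(\pi,\pi')\vee\After_b(\pi,\pi').
\]
The true sentence $\forall\pi.\,\phi_{\mathrm{audit}}$ has no explanation, since the side picked for $(ab)^\omega$ would be fixed by a finite prefix.
However,
\[
\forall\pi.\ \bigl((\forall\pi'.\,\phi_{\mathrm{box}})\rightarrow\phi_{\mathrm{audit}}\bigr)
\]
has a computable explanation: apply the given explanation of the assumption to $0^\omega$ and pick the server $e$ that it picks.
By continuity, it picks $e$ also for $0^n10^\omega$ for all large $n$.
Hence, $e$ occurs infinitely often.

Now, consider the classically equivalent sentence $\forall\pi.\,\exists\pi'.\,(\phi_{\mathrm{box}}\rightarrow\phi_{\mathrm{audit}})$.
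An explanation of it yields a continuous function $g$ from logs to calendars, and a continuous function $k$ on $Z=\set{t\mid\After_a(t,g(t))}$ such that $k(t)$ occurs infinitely often in $t$.
As $(ab)^\omega\in Z$, there are a finite word $p$ and a letter $e$ such that $k(t)=e$ for all $t\in Z$ that extend $p$.
If $e=b$, then $t=pa^\omega$ gives a contradiction.
If $e=a$ and $g(pb^\omega)=0^\omega$, then $t=pb^\omega$ does.
Otherwise, $g(pb^\omega)$ has a first $1$, whose position is fixed by a finite prefix of the log, and $t=pb^jab^\omega$ for large $j$ gives a contradiction.
So this sentence has no explanation.
\end{example}

\subsection{Skolem Functions}

For prenex sentences, we recover the notion of explanation studied in~\cite{WZ}.

\begin{lemma}
\label{lem:skolem}
A HyperLTL sentence $\phi$ has computable Skolem functions over an $\omega$-regular set $T$ if and only if $\phi^T$ has a computable explanation.
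\end{lemma}

\begin{proof}
Let $\phi_j$ be the subformula of $\phi^T$ that starts with the quantifier $Q_j\pi_j$, and let $\phi_k=\psi$.

Let $r_0$ be a computable explanation of $\phi_0$, and let values $t_j\in T$ for the universal variables be given.
We compute explanations $r_j$ of $\phi_j[t_0,\ldots,t_{j-1}]$ in turn.
If $Q_j=\forall$, put $r_{j+1}=(r_j\cdot t_j)\cdot0^\omega$.
If $Q_j=\exists$, then $r_j$ has the form $\pair{t_j}{\pair{s}{r_{j+1}}}$ with $t_j\in T$.
This $t_j$ is computed from the preceding universal values only, and $\psi$ holds because $r_k$ explains it.

Conversely, let computable Skolem functions $f_j$ be given.
For $\bar t=(t_0,\ldots,t_{j-1})$ define $E_j(\bar t\,)$ by downward induction, starting with $E_k(\bar t\,)=0^\omega$.
If $Q_j=\forall$, put $E_j(\bar t\,)=\lambda t.\lambda s.E_{j+1}(\bar t,t)$.
If $Q_j=\exists$, put $E_j(\bar t\,)=\pair{t}{\pair{0^\omega}{E_{j+1}(\bar t,t)}}$, where $t$ is the value of $f_j$ on the universal entries of $\bar t$.
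Each $E_j$ is computable, and $E_j(\bar t\,)$ explains $\phi_j[\bar t\,]$ whenever $\bar t\in T^j$ agrees with the Skolem functions.
The case $j=0$ is the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computing Explanations}
\label{sec:results}

Our central result replaces explanations of any order by single traces that are checked by an automaton.

\begin{theorem}
\label{thm:cert}
Given a formula $\phi$ of \logic{} with assignments in $U^\omega$, one can compute an alphabet $W_\phi$, a parity automaton for a relation $S_\phi\subseteq U^\omega\times W_\phi^\omega$, and machines $\enc_\phi$ and $\dec_\phi$ such that the following holds over every Turing ideal $\ideal$ and for every assignment $u\in\ideal$.
\begin{enumerate}
\item If $r\Vdash\phi[u]$, then $\enc_\phi(u,r)$ is defined and $(u,\enc_\phi(u,r))\in S_\phi$.
\item If $w\in\ideal$ and $(u,w)\in S_\phi$, then $\dec_\phi(u,w)$ is defined and $\dec_\phi(u,w)\Vdash\phi[u]$.
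\end{enumerate}
\end{theorem}

We call $w$ a \emph{certificate} for $\phi[u]$ if $(u,w)\in S_\phi$.
In logical terms, the theorem says that the equivalence of $\phi(\bar\pi)$ and $\exists\pi'.\,S_\phi(\bar\pi,\pi')$ itself has a computable explanation.
It also identifies the weakest help with which $\phi[u]$ can be explained: a hint about $u$, of whatever kind, suffices to compute an explanation if and only if it suffices to compute a certificate.

We prove Theorem~\ref{thm:cert} in Section~\ref{sec:game}.
First, we draw its consequences.

\begin{theorem}
\label{thm:main}
The following are equivalent for a sentence $\phi$ of \logic{}.
\begin{enumerate}
\item $\phi$ has an explanation, not necessarily a computable one, over some Turing ideal.
\item $\phi$ has a certificate.
\item Some computable sequence explains $\phi$ over every Turing ideal.
\end{enumerate}
In particular, it is decidable whether $\phi$ has a computable explanation, and a program for one can be computed if so.
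The problem is \tower-complete.
\end{theorem}

\begin{proof}
The machine $\enc_\phi$ shows that the first item implies the second.
If $\phi$ has a certificate, then by Proposition~\ref{prop:closure} we can compute an ultimately periodic one.
It belongs to every Turing ideal, so $\dec_\phi$ maps it to a computable sequence that explains $\phi$ over every Turing ideal.
The third item trivially implies the first.
The second item is decidable by Proposition~\ref{prop:closure}.
For the complexity, see Subsection~\ref{subsec:complexity}.
\end{proof}

\begin{corollary}
\label{cor:s1s}
The set of S1S sentences that are realizable in the sense of Kleene and Vesley is decidable.
For every sentence $\phi$, it contains exactly one of $\phi$ and $\neg\phi$.
\end{corollary}

\begin{proof}
If $\phi$ has an explanation, then $\neg\phi$ has none.
If $\phi$ has no computable explanation, then it has no explanation at all by Theorem~\ref{thm:main}, and so $0^\omega$ explains $\neg\phi$.
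\end{proof}

This theory contradicts the classical one.
For instance, it contains the negation of ``every set is empty or has an element''.
The independence of the ideal is also particular to S1S.
In full intuitionistic analysis, the fan theorem is realizable over $\baire$, but not over the computable sequences~\cite{KV}.

Next, we show that no Turing machine is needed to work with certificates.
Those for $\wedge$, $\vee$, and $\exists$ will be taken apart letter by letter.
For the other two connectives we have the following result.

\begin{theorem}
\label{thm:transducers}
For all formulas $\phi$ and $\psi$, one can compute two-way transducers for the following tasks.
\begin{enumerate}
\item Given $u$, a certificate for $(\forall\pi.\,\phi)[u]$, and a trace $t\in A_\pi^\omega$, output a certificate for $\phi[u,t]$.
\item Given $u$ and certificates for $(\phi\rightarrow\psi)[u]$ and for $\phi[u]$, output a certificate for $\psi[u]$.
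\end{enumerate}
\end{theorem}

\begin{proof}
In both cases, the relation between admissible inputs and correct outputs is $\omega$-regular.
A correct output is computed by decoding the certificates, using application, and encoding the result.
So Proposition~\ref{prop:fw} applies.
\end{proof}

We close this section with three instances.

\subparagraph*{HyperLTL under fairness.}
By Lemma~\ref{lem:skolem}, the existence of computable Skolem functions is decidable for every quantifier prefix and every $\omega$-regular set of traces.
If they exist, each is computed by a fixed cascade of two-way transducers: start with an ultimately periodic certificate and proceed as in the first half of the proof of Lemma~\ref{lem:skolem}, using Theorem~\ref{thm:transducers} in place of application.

\subparagraph*{HyperCTL$^*$.}
The semantics of HyperCTL$^*$ quantifies over paths and positions and uses only $\omega$-regular relations between them, such as ``$\pi$ is a path of the system'' and ``$\pi$ and $\pi'$ agree up to position $n$''.
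Writing out the semantic clauses turns a system and a sentence into a sentence of \logic{}.
This gives a decidable notion of explanation for HyperCTL$^*$, in which an explanation of an eventuality also supplies the position where it is met.

\subparagraph*{Linear arithmetic over the reals.}
Name the real number $z+\sum_i d_i2^{-i-1}$ by a word with two tracks.
One holds the sign and the bits of $z\in\mathbb{Z}$, least significant bit first, followed by padding symbols.
The other holds the digits $d_i\in\set{-1,0,1}$.
These names are computably equivalent to the usual ones of computable analysis~\cite{Weihrauch}.
The set of names is $\omega$-regular, and so are order, addition, and being an integer, since only bounded carries arise on both tracks.
Hence, it is decidable whether a first-order sentence about $(\mathbb{R},<,+,\mathbb{Z})$ is realizable, i.e., holds effectively in the sense of computable analysis.

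%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Game for Computable Explanations}
\label{sec:game}

We prove Theorem~\ref{thm:cert} by induction over the formula.
The interesting cases are $\forall$ and $\rightarrow$.
In both, the induction hypothesis lets us view an explanation as a program that maps traces to traces, subject to an $\omega$-regular precondition $G$ and an $\omega$-regular postcondition $R$.
The next lemma compresses such a program into one trace.

\begin{lemma}
\label{lem:core}
Given $\omega$-regular relations $G\subseteq U^\omega\times X^\omega$ and $R\subseteq U^\omega\times X^\omega\times Y^\omega$, one can compute an alphabet $W$, an $\omega$-regular relation $S\subseteq U^\omega\times W^\omega$, and machines $\app$ and $\abs$ with the following properties.
\begin{enumerate}
\item\label{core:app} If $(u,w)\in S$ and $(u,x)\in G$, then $\app(u,w,x)$ is defined and $(u,x,\app(u,w,x))\in R$.
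\item\label{core:abs} Let $\ideal$ be a Turing ideal containing $u\in U^\omega$ and $r$.
Assume that for every $x\in\ideal$ with $(u,x)\in G$, the sequence $r\cdot x$ is defined and $(u,x,r\cdot x)\in R$.
Then $\abs(u,r)$ is defined and $(u,\abs(u,r))\in S$.
\end{enumerate}
\end{lemma}

There are two obstacles.
First, the program $r$ may read arbitrarily far ahead before it produces a letter.
We deal with this as in the theory of delay games~\cite{HKT,KZ,FW}, by letting a player announce the effect of a block of output only at the end of the next block.
This turns $r$ into a winning strategy in a parity game without delay, whose arena is laid out along $u$.

Second, a strategy is a tree and not a trace.
A \emph{positional} strategy is a trace, as it makes only boundedly many decisions at each position of $u$, and parity games are positionally determined~\cite{EJ}.
But existence is not enough here.
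The machine $\abs$ sees only finite prefixes of $u$, from which it cannot tell in general which moves are winning.
It has to draw this information from the strategy it is given.
The usual way to do so compares histories by ordinal ranks that depend on the entire future.
We compare them by their past instead.

\subsection{The Game}
\label{subsec:schedules}

Fix $G$, $R$, and a parity automaton $\autp=(Q,U\times X\times Y,q_I,\delta_\autp,\Omega_\autp)$ for $R$.
Let $M=\set{\wait}\cup(Q\times\Omega_\autp(Q))$, and call the letters other than $\wait$ \emph{reports}.

Let $m\in M^\omega$ have reports at infinitely many positions $n_0<n_1<\cdots$.
Put $b_0=0$ and $b_{i+1}=n_i+1$, and let \emph{block $i$} consist of the positions $j$ with $b_i\le j<b_{i+1}$.
So the blocks partition $\nats$, and each ends with a report.
We say that $m$ is a \emph{schedule} for $(u,x)$ if there is a $y$ with $(u,x,y)\in R$ such that the run $q_0q_1\cdots$ of $\autp$ on $(u,x,y)$ satisfies
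\[
m(n_{i+1})=\bigl(q_{b_{i+1}},\ \max\set{\Omega_\autp(q_j)\mid b_i<j\le b_{i+1}}\bigr)\qquad\text{for all } i\ge0 .
\]
Thus, the report at the end of block $i+1$ describes the run on block $i$.
The content of the first report is irrelevant.
Define
\[
L=\set{(u,x,m)\mid(u,x)\notin G\text{ or $m$ is a schedule for }(u,x)} .
\]
This relation is $\omega$-regular.
Indeed, an automaton reading $(u,x,y,m)$ can simulate $\autp$, store the last state and the maximal color of the previous block together with the maximal color of the current one, and check the reports.
It remains to require that $\autp$ accepts and that there are infinitely many reports, to project away $y$, and to take the union with the complement of $G$.

The game for $u$ is played in rounds $n=0,1,2,\ldots$.
In round $n$, the opponent picks $x(n)$ and then we pick $m(n)$.
We win if $(u,x,m)\in L$.
A \emph{strategy} is a function $\sigma\colon X^+\to M$, which we regard as an element of $\baire$ by enumerating $X^+$.
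For a finite or infinite word $x$ over $X$, let $\widehat\sigma(x)$ be the word of the same length whose letter at position $n$ is $\sigma(x[0,n+1))$.

\begin{lemma}
\label{lem:schedule}\hfill
\begin{enumerate}
\item\label{schedule:fill} From $u$, $x$, and a schedule $m$ for $(u,x)$, one can compute a $y$ with $(u,x,y)\in R$.
\item\label{schedule:strategy} From $u$ and any $r\in\baire$, one can compute a strategy $\sigma$ such that $\widehat\sigma(x)$ is a schedule for $(u,x)$ whenever $r\cdot x$ is defined and $(u,x,r\cdot x)\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{schedule:fill}.)
After reading block $i+1$, we know the states in which the reported run enters and leaves block $i$, and the maximal color in between.
Search for a word over $Y$ that, together with the letters of $u$ and $x$ in block $i$, induces a run with these data, and output it.
The search succeeds because $m$ is a schedule.
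The run on the resulting word has the same maximal color in each block as the reported run, so it is accepting.

\ref{schedule:strategy}.)
We define $\sigma(h)$ by induction over $|h|$.
If $|h|=1$, let $\sigma(h)$ be some fixed report.
Otherwise, let $n_0<\cdots<n_i$ be the positions of the reports made on the proper prefixes of $h$.
They determine the blocks $0,\ldots,i$.
If $r\cdot h$ starts with $n_i+1$ letters from $Y$, run $\autp$ on the first $n_i+1$ letters of $u$, $h$, and $r\cdot h$, and let $\sigma(h)$ report the state reached and the maximal color in block $i$.
If not, let $\sigma(h)=\wait$.
This procedure always terminates.
If $r\cdot x$ is defined and $(u,x,r\cdot x)\in R$, then every waiting phase along $x$ ends, and all reports after the first describe the run on $(u,x,r\cdot x)$.
\end{proof}

\subsection{Comparing Histories by Their Past}
\label{subsec:keys}

Fix an odd number $d$, and let $C=\set{0,\ldots,d}$.
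For $\alpha\in C^n$ and odd $p\in C$, let $\start_p(\alpha)$ be the least $j\le n$ such that $\alpha(i)\le p$ for all $i$ with $j\le i<n$.
Furthermore, let
\[
\wt_p(\alpha)=\sum_{\start_p(\alpha)\le i<n,\ \alpha(i)=p}2^{-i}
\]
and
\[
\key_p(\alpha)=\bigl(-\start_d(\alpha),\ \wt_d(\alpha),\ -\start_{d-2}(\alpha),\ \wt_{d-2}(\alpha),\ \ldots,\ -\start_p(\alpha),\ \wt_p(\alpha)\bigr).
\]
We write $\key$ for $\key_1$ and compare keys lexicographically.
Intuitively, a larger key is more dangerous for us: an odd color has gone unanswered for longer, or has occurred earlier or more often in that time.

\begin{remark}
\label{rem:keys}
Appending $c\in C$ to a word of length $n$ affects the pair $(-\start_p,\wt_p)$ as follows.
If $p>c$, the pair is unchanged.
If $p=c$, its second entry grows by $2^{-n}$.
If $p<c$, it becomes $(-(n+1),0)$.
Together with the fact that $\key_p$ is an initial segment of $\key$, this yields the following for all $\alpha,\beta\in C^n$.
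\begin{enumerate}
\item\label{keys:grow} If $c\le p$, then $\key_p(\alpha)\le\key_p(\alpha c)$, and the inequality is strict if $c=p$.
\item\label{keys:trunc} If $\key(\alpha)\le\key(\beta)$, then $\key_p(\alpha)\le\key_p(\beta)$.
\item\label{keys:cong} If $\key(\alpha)\le\key(\beta)$, then $\key(\alpha c)\le\key(\beta c)$.
\end{enumerate}
\end{remark}

The next lemma says that a losing sequence of colors stays losing if its past is rewritten again and again, provided that the key never drops in the process.

\begin{lemma}
\label{lem:limit}
Let $\beta_n\in C^n$ and $c_n\in C$ satisfy $\key(\beta_nc_n)\le\key(\beta_{n+1})$ for all $n$.
If $\limsup_nc_n$ is odd, then $\limsup_i\gamma(i)$ is odd for every accumulation point $\gamma$ of $(\beta_n)_n$.
\end{lemma}

\begin{proof}
Let $p=\limsup_nc_n$.
For all large $n$ we have $c_n\le p$, and so Items~\ref{keys:grow} and~\ref{keys:trunc} of Remark~\ref{rem:keys} give
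\[
\key_p(\beta_n)\le\key_p(\beta_nc_n)\le\key_p(\beta_{n+1}).
\]
The first inequality is strict for infinitely many $n$.
Hence, some entry of $\key_p(\beta_n)$ is not eventually constant.
The leftmost such entry is eventually nondecreasing.
It is not of the form $-\start_{p'}$, as a nondecreasing sequence of nonpositive integers stabilizes.
So it is $\wt_{p'}$ for some odd $p'\ge p$, and the entry to its left is eventually constant.
Thus, there are $N$ and $j$ such that for $n\ge N$ we have $\start_{p'}(\beta_n)=j$, and the weights $\wt_{p'}(\beta_n)$ are nondecreasing without becoming constant.
Being at most $2$, these weights converge to a real number $b$, and
\begin{equation}
\label{eq:strict}
\wt_{p'}(\beta_n)<b\qquad\text{for all } n\ge N .
\end{equation}

Now, let $\gamma$ be an accumulation point.
Each prefix of $\gamma$ is a prefix of some $\beta_n$ with $n\ge N$, so $\gamma(i)\le p'$ for all $i\ge j$.
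Let $g$ be the sum of $2^{-i}$ over all $i\ge j$ with $\gamma(i)=p'$.
If $n\ge N$ and $\beta_n$ starts with $\gamma[0,\ell)$, then $|\wt_{p'}(\beta_n)-g|\le2^{1-\ell}$.
For every $\ell$ there are infinitely many such $n$, which implies $g=b$.

Assume that $p'$ occurs only finitely often in $\gamma$.
Pick $\ell$ beyond all its occurrences, and $n\ge N$ such that $\beta_n$ starts with $\gamma[0,\ell)$.
Then $\wt_{p'}(\beta_n)\ge g=b$, contradicting~(\ref{eq:strict}).
Therefore, $\limsup_i\gamma(i)=p'$.
\end{proof}

\subsection{From Strategies to Traces}
\label{subsec:positional}

Let $\autd=(V,U\times X\times M,v_I,\delta,\Omega)$ be a parity automaton for $L$, and let the odd number $d$ bound its colors.
Let $W$ be the finite set of functions from $V\times X$ to $M$.
A trace $w\in W^\omega$ is a positional strategy: given $u$ and $x$, it induces a word $m$ and a run $v_0v_1\cdots$ by
\begin{equation}
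\label{eq:play}
v_0=v_I,\qquad m(n)=w(n)(v_n,x(n)),\qquad v_{n+1}=\delta\bigl(v_n,(u(n),x(n),m(n))\bigr).
\end{equation}
Let $S$ be the set of pairs $(u,w)$ such that this run is accepting for every $x\in X^\omega$.
The triples $(u,w,x)$ with an accepting run are recognized by a parity automaton with state set $V$, so $S$ is $\omega$-regular by Proposition~\ref{prop:closure}.

\begin{lemma}
\label{lem:online}
From $u$ and any strategy $\sigma$, one can compute a trace $w\in W^\omega$ with the following property.
If $(u,w)\notin S$, then $(u,x,\widehat\sigma(x))\notin L$ for some $x\in X^\omega$ that lies in every Turing ideal containing $u$ and $\sigma$.
\end{lemma}

\begin{proof}
For a history $h\in X^n$, consider the run of $\autd$ on $(u[0,n),h,\widehat\sigma(h))$.
Let $\st(h)$ be its last state, and let $\col(h)\in C^n$ list the colors of its states except the first.

We construct sets $H_n\subseteq X^n$ whose elements lead to pairwise different states.
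Let $H_0=\set{\epsilon}$.
To obtain $H_{n+1}$, group the words $ha$ with $h\in H_n$ and $a\in X$ by the state $\st(ha)$.
From each group, keep one word for which $\key(\col(ha))$ is maximal, breaking ties by a fixed order.
Now, define
\[
w(n)(v,a)=\begin{cases}\sigma(ha)&\text{if $h\in H_n$ and $\st(h)=v$,}\\ \wait&\text{if there is no such $h$.}\end{cases}
\]
Keys are tuples of rational numbers, so the sets $H_n$ and the trace $w$ are computable from $u$ and $\sigma$.

Assume $(u,w)\notin S$.
Then some $x'$ induces, via~(\ref{eq:play}), a rejecting run $v_0v_1\cdots$.
We claim that for every $n$ there is an $h_n\in H_n$ with $\st(h_n)=v_n$.
This is clear for $n=0$.
If $h_n$ exists, then the move of $w$ in round $n$ is $\sigma(h_nx'(n))$, and so $\st(h_nx'(n))=v_{n+1}$.
Hence, the group of $v_{n+1}$ is nonempty and $h_{n+1}$ exists.
Moreover, as $h_{n+1}$ has maximal key in this group,
\[
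\key\bigl(\col(h_n)\,\Omega(v_{n+1})\bigr)=\key\bigl(\col(h_nx'(n))\bigr)\le\key\bigl(\col(h_{n+1})\bigr).
\]
Let $x$ be an accumulation point of $(h_n)_n$.
The sequence of colors of the run of $\autd$ on $(u,x,\widehat\sigma(x))$, without the first one, is an accumulation point of $(\col(h_n))_n$.
By Lemma~\ref{lem:limit} with $\beta_n=\col(h_n)$ and $c_n=\Omega(v_{n+1})$, this run is rejecting.
So $(u,x,\widehat\sigma(x))\notin L$.

It remains to show that some machine computes $x$ from $u$ and $\sigma$.
The set $H=\bigcup_nH_n$ is a tree, and $x$ is one of its branches.
As $|H_n|\le|V|$ for all $n$, the tree has at most $|V|$ branches.
Thus, $x$ has a prefix $h$ that no other branch has, and we build $h$ into the machine.
To find $x[0,n)$ for $n\ge|h|$, the machine searches for an $n'\ge n$ such that all words in $H_{n'}$ that extend $h$ share their first $n$ letters.
Such an $n'$ exists, as otherwise K\"onig's lemma would yield a second branch through $h$.
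The shared letters are those of $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
We take $W$ and $S$ as above.

The machine $\app$ computes $m$ from $(u,w,x)$ by~(\ref{eq:play}) and applies Lemma~\ref{lem:schedule}.\ref{schedule:fill}.
If $(u,w)\in S$, then $(u,x,m)\in L$.
If also $(u,x)\in G$, then $m$ is a schedule for $(u,x)$.
This proves Item~\ref{core:app}.

The machine $\abs$ computes $\sigma$ from $(u,r)$ by Lemma~\ref{lem:schedule}.\ref{schedule:strategy}, and then $w$ from $(u,\sigma)$ by Lemma~\ref{lem:online}.
Under the assumptions of Item~\ref{core:abs} we have $\sigma\in\ideal$.
Suppose $(u,w)\notin S$.
Then there is an $x\in\ideal$ with $(u,x,\widehat\sigma(x))\notin L$, i.e., $(u,x)\in G$ and $\widehat\sigma(x)$ is not a schedule for $(u,x)$.
But $r\cdot x$ is defined and $(u,x,r\cdot x)\in R$ by assumption, so $\widehat\sigma(x)$ is a schedule.
This is a contradiction.
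\end{proof}

\subsection{Eliminating the Connectives}
\label{subsec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
We proceed by induction.
Let $\chi$ be the formula at hand, with immediate subformulas $\phi$ and $\psi$.
None of the constructions depends on $\ideal$.
Every sequence we construct is computed from elements of $\ideal$, and so lies in $\ideal$ whenever it is defined.

\subparagraph*{Atoms.}
Let $W_\chi=\set{0}$, and let $S_\chi$ contain $(u,0^\omega)$ if and only if $u$ satisfies the atom.
Both machines output $0^\omega$.

\subparagraph*{Conjunction.}
Let $W_\chi=W_\phi\times W_\psi$, and let $(w,w')$ be a certificate for $\chi[u]$ if $w$ is one for $\phi[u]$ and $w'$ is one for $\psi[u]$.
The machines work componentwise.

\subparagraph*{Disjunction.}
Make $W_\phi$ and $W_\psi$ disjoint, and let $W_\chi=W_\phi\cup W_\psi$ and $S_\chi=S_\phi\cup S_\psi$.
The first letter of an explanation, and that of a certificate, reveals the side.
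Each machine reads this letter and calls the machine for that side, and $\dec_\chi$ also records the side in its output.

\subparagraph*{Existential quantification.}
For $\chi=\exists\pi.\,\phi$, let $W_\chi=A_\pi\times W_\phi$, and let $(t,w)$ be a certificate for $\chi[u]$ if $w$ is one for $\phi[u,t]$.
Put $\enc_\chi(u,\pair{t}{s})=(t,\enc_\phi((u,t),s))$ and $\dec_\chi(u,(t,w))=\pair{t}{\dec_\phi((u,t),w)}$.

\medskip
In these four cases, both claims are immediate from the induction hypothesis.

\subparagraph*{Universal quantification.}
For $\chi=\forall\pi.\,\phi$, apply Lemma~\ref{lem:core} with $X=A_\pi$, $Y=W_\phi$, $G=U^\omega\times X^\omega$, and $R=S_\phi$.
Let $W_\chi=W$ and $S_\chi=S$, and put
\begin{align*}
\enc_\chi(u,r)&=\abs\bigl(u,\ \lambda x.\,\enc_\phi((u,x),r\cdot x)\bigr),\\
\dec_\chi(u,w)&=\lambda x.\,\dec_\phi\bigl((u,x),\app(u,w,x)\bigr).
\end{align*}
Let $r\Vdash\chi[u]$.
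For every $x\in X^\omega\cap\ideal$, the sequence $r\cdot x$ explains $\phi[u,x]$, and so $\enc_\phi((u,x),r\cdot x)$ is a certificate for $\phi[u,x]$.
This is the assumption of Lemma~\ref{lem:core}.\ref{core:abs}, which gives $(u,\enc_\chi(u,r))\in S$.

Conversely, let $(u,w)\in S$ with $w\in\ideal$, and let $x\in X^\omega\cap\ideal$.
By Lemma~\ref{lem:core}.\ref{core:app}, $\app(u,w,x)$ is a certificate for $\phi[u,x]$.
Hence, $\dec_\chi(u,w)\cdot x$ is defined and explains $\phi[u,x]$.

\subparagraph*{Implication.}
For $\chi=\phi\rightarrow\psi$, apply Lemma~\ref{lem:core} with $X=W_\phi$, $Y=W_\psi$, $G=S_\phi$, and $R=\set{(u,x,y)\mid(u,y)\in S_\psi}$.
Let $W_\chi=W$ and $S_\chi=S$, and put
\begin{align*}
\enc_\chi(u,r)&=\abs\bigl(u,\ \lambda x.\,\enc_\psi(u,r\cdot\dec_\phi(u,x))\bigr),\\
\dec_\chi(u,w)&=\lambda s.\,\dec_\psi\bigl(u,\app(u,w,\enc_\phi(u,s))\bigr).
\end{align*}
Let $r\Vdash\chi[u]$, and let $x\in\ideal$ satisfy $(u,x)\in G$.
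Then $\dec_\phi(u,x)$ explains $\phi[u]$, so $r\cdot\dec_\phi(u,x)$ is defined and explains $\psi[u]$, and $\enc_\psi$ turns it into a certificate for $\psi[u]$.
Again, Lemma~\ref{lem:core}.\ref{core:abs} gives $(u,\enc_\chi(u,r))\in S$.

Conversely, let $(u,w)\in S$ with $w\in\ideal$, and let $s\Vdash\phi[u]$.
Then $x=\enc_\phi(u,s)$ satisfies $(u,x)\in G$.
By Lemma~\ref{lem:core}.\ref{core:app}, $\app(u,w,x)$ is a certificate for $\psi[u]$.
Hence, $\dec_\chi(u,w)\cdot s$ is defined and explains $\psi[u]$.
\end{proof}

\subsection{Explanations that Guess}
\label{subsec:guess}

If a sentence has no computable explanation, one may settle for an explanation that guesses, as long as some guess is right and each wrong guess is detected after finitely many steps.
This is the nondeterminism of computable analysis~\cite{Ziegler,BBP}, and it is close to the function version of Lifschitz realizability~\cite{vO90}.

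In this subsection, $\ideal=\baire$.
We add a unary connective $\Diamond$ to the logic and identify trees with their characteristic sequences.
\begin{itemize}
\item $\pair{B}{s}\Vdash(\Diamond\phi)[u]$ if $B\subseteq\set{0,1}^*$ is an infinite tree and, for every branch $z$ of $B$, the sequence $s\cdot z$ is defined and $s\cdot z\Vdash\phi[u]$.
\end{itemize}
For example, consider the traces over $\set{a,b,c}$ that do not contain both $a$ and $b$.
For these, ``there is no $a$ or there is no $b$'' cannot be explained continuously, but it can be explained by guessing the side.

\begin{theorem}
\label{thm:guess}
For $\ideal=\baire$, Theorem~\ref{thm:cert} extends to formulas with $\Diamond$.
Hence, it is decidable whether a sentence with $\Diamond$ has a computable explanation.
\end{theorem}

\begin{proof}
We add the case $\chi=\Diamond\phi$ to the induction.
Let $Y=W_\phi$, let $(V,U\times Y,v_I,\delta,\Omega)$ be a parity automaton for $S_\phi$, and let $W_\chi$ be the set of subsets of $V\times Y\times V$.
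A \emph{path} of $(u,w)$ is a finite or infinite sequence of triples $(v_n,y_n,v_{n+1})\in w(n)$, for $n=0,1,\ldots$, with $v_0=v_I$ and $v_{n+1}=\delta(v_n,(u(n),y_n))$.
Its label is $y_0y_1\cdots$.
Let $(u,w)\in S_\chi$ if there is an infinite path and the run $v_0v_1\cdots$ is accepting for every infinite path.
This relation is $\omega$-regular by Proposition~\ref{prop:closure}.

To decode $w$, write the letters of $Y$ as bit strings of a fixed positive length, and let $B$ consist of the prefixes of the codes of labels of finite paths.
This tree is infinite and computable from $u$ and $w$.
A label determines its path, so every branch $z$ of $B$ is the code of the label $y_z$ of an infinite path, which is a certificate for $\phi[u]$.
Put $\dec_\chi(u,w)=\pair{B}{\lambda z.\,\dec_\phi(u,y_z)}$.

To encode an explanation $\pair{B}{s}$, let $s'=\lambda z.\,\enc_\phi(u,s\cdot z)$.
By K\"onig's lemma, for every $n$ there is an $N_n$ such that $s'\cdot h$ starts with $n$ letters from $Y$ for all $h\in B$ of length $N_n$.
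We find an increasing sequence of such numbers by search.
Let $K_n\subseteq Y^n$ be the set of prefixes of length $n$ of these words $s'\cdot h$.
Each $K_n$ is nonempty, and $K=\bigcup_nK_n$ is a tree.
By K\"onig's lemma again, every branch of $K$ equals $s'\cdot z$ for a branch $z$ of $B$, and is therefore a certificate for $\phi[u]$.

For $h\in K_n$, define $\st(h)$ and $\col(h)$ from the run on $(u[0,n),h)$ as before.
For each $v\in\st(K_n)$, pick a word $h_n(v)\in K_n$ with state $v$ for which the key of its color sequence is \emph{minimal}.
The machine $\enc_\chi$ outputs the trace $w$ given by
\[
w(n)=\set{(\st(h),y,v)\mid v\in\st(K_{n+1}),\ y\in Y,\text{ and }h_{n+1}(v)=hy} .
\]
Every state in $\st(K_{n+1})$ is entered by exactly one triple of $w(n)$, which comes from a state in $\st(K_n)$.
So there are paths of all lengths, and hence an infinite one.

Finally, consider any infinite path with states $v_0v_1\cdots$, and put $\beta_n=\col(h_n(v_n))$ and $c_n=\Omega(v_{n+1})$.
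We have $h_{n+1}(v_{n+1})=hy_n$ for some $h\in K_n$ with $\st(h)=v_n$.
Minimality gives $\key(\beta_n)\le\key(\col(h))$, and so Remark~\ref{rem:keys}.\ref{keys:cong} yields
\[
\key(\beta_nc_n)\le\key(\col(h)\,c_n)=\key(\beta_{n+1}).
\]
If the run $v_0v_1\cdots$ were rejecting, then by Lemma~\ref{lem:limit} an accumulation point of $(h_n(v_n))_n$ would be a branch of $K$ with a rejecting run.
There is no such branch, so $(u,w)\in S_\chi$.
Decidability follows as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Complexity Analysis}
\label{subsec:complexity}

The class \tower{} consists of the problems that can be solved in time bounded by a tower of exponentials whose height is elementary in the input size.
Completeness refers to elementary reductions~\cite{Schmitz}.

Each step of our induction builds a constant number of auxiliary automata and applies a constant number of Boolean operations and projections to them.
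The new alphabet has size at most exponential in the sizes of these automata and of their alphabets.
Thus, a single elementary function bounds the cost of every step in terms of the size of its input.
The automaton for $S_\phi$ is therefore constructed and tested for emptiness in time bounded by a tower whose height is linear in the size of $\phi$.

For the lower bound, take an S1S sentence and eliminate $\vee$ and $\exists$ by De Morgan's laws.
By Remark~\ref{rem:negative}, the result has a computable explanation if and only if the original sentence is true.
Truth in S1S is \tower-hard~\cite{Meyer,Schmitz}.
This completes the proof of Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related Work}
\label{sec:related}

The closest earlier result is that of Winter and Zimmermann~\cite{WZ}, who reduce the existence of computable Skolem functions to multiplayer games with hierarchical information.
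In their setting, where the sets of traces are topologically closed, they obtain one-way transducers with bounded delay.
We only obtain two-way transducers, which cannot be avoided for general $\omega$-regular assumptions, already in the case $\forall\exists$ solved by Filiot and Winter~\cite{FW}.
Our schedules are a variant of the game in~\cite{FW}, which builds on~\cite{HKT,KZ}.
Prophecies~\cite{BF,WZprophecies} address a complementary question: they give the explaining player enough information about the future to win whenever the prenex sentence is true.

Games whose arena depends on a trace parameter have been studied by Rabinovich~\cite{Rabinovich} and, by way of game quantifiers, by Kuperberg et al.~\cite{KNPS}.
In particular, the set of parameters for which a player wins is known to be $\omega$-regular.
This determines for which $u$ a strategy exists.
Nested implications require more, namely that the \emph{information} carried by an arbitrary winning strategy is captured by a trace.
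The method behind Lemma~\ref{lem:online}, keeping one representative among the histories that meet and choosing it by a lexicographic comparison of their pasts, follows ideas of Muller and Schupp~\cite{MS}, see also K\"ahler and Wilke~\cite{KW}.

Constructive readings of S1S have been developed by Pradic and Riba~\cite{PRcurry,PRdialectica}.
They give intuitionistic and linear proof systems for Church's synthesis problem, whose realizers are synchronous finite-state machines by definition.
Riba~\cite{Riba} uses positional strategies to interpret an exponential modality on tree automata, which is close in spirit to our treatment of assumptions.
In our setting, realizers are arbitrary continuous functionals, and the collapse to finite-state objects is the content of the theorem.
Lichter and Smolka~\cite{LS} determine which principle is needed to recover classical S1S in constructive type theory.
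To the best of our knowledge, the decidability of Kleene--Vesley realizability for S1S has not been established before.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
\label{sec:conc}

We have shown that B\"uchi's theorem survives the passage from truth to computable explanations.
However deeply quantifiers and assumptions are nested, an explanation carries exactly as much information as one trace that is checked by a parity automaton.
This makes the existence of explanations decidable and lets finite transducers run them.

It is essential that the logic cannot name the functions it asks for.
With a single function quantifier, one can demand a function that maps $0$ to the initial configuration of a Turing machine and consecutive numbers to consecutive configurations.
A computable such function exists if and only if the machine does not halt.

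Two questions remain.
We have assumed that traces and explanations are handed over as streams.
If they are handed over as source code, one obtains Kleene's original number realizability~\cite{Kleene45}, to which Lemma~\ref{lem:schedule} does not apply, and we do not know whether the resulting theory of S1S is decidable.
Also, it is natural to ask whether Rabin's theorem on infinite trees has a counterpart for computable explanations.

\subparagraph*{Epilogue.}
Ines buys the box, feeds it a calendar without any flag, and waits until it names a server.
She writes the name on the auditor's form.
The box could not rule out a flag in any of the nights it had not yet seen.

\end{document}
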